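\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{exmp}{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\RW}{RW}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
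\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ext}{Ext}

\title[The Rozansky--Witten weight systems of the two series]
{The complete Rozansky--Witten weight systems of Hilbert schemes of K3
surfaces and of generalised Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A holomorphic symplectic manifold $X$ assigns a class in
$\HH^k(X,\Omega^l_X)$ to every Jacobi diagram with $k$ trivalent vertices and
$l$ legs. The construction extends to diagrams with Wilson loops labelled by
sheaves and with vertices labelled by cohomology classes.

On the Hilbert schemes of points on a K3 surface and on the generalised Kummer
varieties, Nieper-Wi\ss kirchen computed the classes of those closed diagrams
that are polynomials in polywheels, and proved Sawon's linearity conjecture for
them. We compute the classes of all diagrams, with any number of legs and with
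arbitrary labels. The answer is a finite sum over surfaces whose components
have genus zero or one. Each boundary circle contributes a component of the
Mukai vector of the universal ideal sheaf.

We deduce Sawon's conjecture and, on the Hilbert schemes, its extension to
diagrams with tautological Wilson loops. For large dimension we determine the
kernel of the weight system on connected diagrams with legs. Finally, we
express the Rozansky--Witten invariants of all links coloured by tautological
sheaves through the HOMFLY polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact hyperk\"ahler manifold with holomorphic symplectic form
$\sigma_X$. L.~Rozansky and E.~Witten~\cite{RozW} obtained invariants of $X$ by
contracting copies of its curvature tensor along the edges of a trivalent
graph. M.~Kapranov~\cite{Kap} replaced the curvature by the Atiyah class, and
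J.~Roberts and S.~Willerton~\cite{RobW} recognised the construction as the
weight system of a metric Lie algebra, the shifted tangent bundle in the
derived category of $X$.

Such a weight system is defined on much more than closed graphs. A Jacobi
diagram $\Gamma$ with $k$ trivalent vertices and $l$ legs has a class
$\RW_X(\Gamma)\in\HH^k(X,\Omega_X^l)$; the wheels give the Chern character.
Wilson loops labelled by sheaves lead to link invariants~\cite{Saw,RobW}, and
vertices labelled by cohomology classes lead to multilinear operations on
$\HH^*(X)$. By the \emph{Rozansky--Witten weight system of $X$} we mean all of
this.

The two known infinite series of irreducible examples are the Hilbert schemes
$S^{[n]}$ of a K3 surface and the generalised Kummer varieties $S^{[[n]]}$ of
an abelian surface~\cite{Bea}. On them the class of a closed graph with $2k$
vertices has the form $\beta_\Gamma\bs_X^k$. J.~Sawon~\cite{Saw} computed
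$\beta_\Gamma$ in low degrees and was led to a conjecture:
\begin{quote}
For connected $\Gamma$ and suitably normalised symplectic forms,
$\beta_\Gamma$ is a linear function of $n$ along each of the two series.
\end{quote}
M.~Nieper-Wi\ss kirchen~\cite[Theorem~3]{NW} proved this for $\Gamma$ in the
algebra generated by closed polywheels, and reduced the computation of these
$\beta_\Gamma$ to that of Chern numbers. For diagrams with legs, the published
formulas known to us concern the wheels, that is, characteristic classes; see
for example~\cite{BNW}.

Here we determine the whole weight system of both series. The simplest part of
the answer concerns a connected Jacobi diagram. Write its
$\mathfrak{gl}_N$-weight as $\sum_g\Phi_g(\Gamma)$, where $\Phi_g(\Gamma)$ is
the contribution of the surfaces of genus $g$, a polynomial in the power sums
$p_0=N,p_1,p_2,\dots$ of a matrix. There are explicit classes
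$u_j\in\HH^*(S\times X)$, made from the Chern character of the universal ideal
sheaf, such that
\[
  \RW_X(\Gamma)=\int_S\Bigl(c_2(S)\,\Phi_1(\Gamma)(u_0,u_1,\dots)
  -\Phi_0(\Gamma)(u_0,u_1,\dots)\Bigr)\quad\text{in }\HH^*(X).
\]
Our main result, Theorem~\ref{thm:main}, is a formula of this kind for all
diagrams with tautological labels. Theorem~\ref{thm:all} reduces arbitrary
labels to tautological ones, and covers the non-tautological cohomology of the
Kummer varieties too. By Proposition~\ref{prop:def} this describes the weight
system of every hyperk\"ahler deformation of these manifolds up to isomorphism.

The special case with neither legs nor labels is Sawon's conjecture with
explicit constants, and so contains the theorem of~\cite{NW}. On the Hilbert
schemes, linearity in $n$ persists for any number of tautological Wilson loops
(Theorem~\ref{thm:linear}). The displayed formula loses no information: for a
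connected class with legs and $n$ large, the Hilbert scheme detects exactly
$\Phi_0$ and $\Phi_1$, and the Kummer variety exactly $\Phi_0$
(Theorem~\ref{thm:kernel}). We also obtain a closed formula for the invariant
of every framed link with tautological colours (Theorem~\ref{thm:links}).

The method is to embed the shifted tangent bundle in the associative algebra of
derived endomorphisms of the universal ideal sheaf. This algebra behaves like a
matrix algebra with centre $\HH^*(S)$. Several ideas used here are due to
others. The expansion of $\mathfrak{gl}_N$-weights in surfaces is taken from
D.~Bar-Natan~\cite{BN}, and the evaluation of surfaces by the Cardy condition
from open-closed topological field theory~\cite{MS}. For sheaves on a fixed
variety that condition was proved by A.~C\u ald\u araru and
S.~Willerton~\cite{CW}; we prove the version in families that we need. The
description of $\sigma_X$ as a trace goes back to S.~Mukai~\cite{Muk} (see
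also~\cite[Chapter~10]{HL}). The Frobenius algebra $(\HH^*(S),-\int_S)$, with
one Euler class for each handle, already governs the cup product on $S^{[n]}$
in the work of M.~Lehn and C.~Sorger~\cite{LS}.

Section~\ref{sec:prel} contains the algebraic lemma that evaluates surfaces,
and section~\ref{sec:graph} introduces diagrams and their thickenings. The
geometric work is done in section~\ref{sec:sympl}. Section~\ref{sec:rw} defines
the weight system and records its formal properties. The theorems are stated
and proved in section~\ref{sec:calc}, which ends with examples and the link
invariants.

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions}

Tensor categories are $\C$-linear, additive and symmetric. We write identities
between morphisms as identities between elements, an element of $V$ being a
morphism from an arbitrary object to $V$. The copairing of a non-degenerate
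symmetric form is written $\sum e_i\otimes e^i$, as though there were dual
bases. Interchanging two symbols means applying the symmetry of the category.
In particular, the Koszul signs caused by odd cohomology classes are not
displayed.

\subsection{A lemma on Frobenius algebras}

Let $\cA$ be an associative and $H$ a commutative unital algebra in a tensor
category. Let $T$ and $T_H$ be linear forms on them such that $T(aa')$ and
$T_H(hh')$ are symmetric and non-degenerate, with copairings
$\sum e_i\otimes e^i$ and $\sum h_\alpha\otimes h^\alpha$. Put
$\mathbf e:=\sum h_\alpha h^\alpha$. For a morphism $\iota\colon H\to\cA$,
define $\iota^*\colon\cA\to H$ by $T_H(h\,\iota^*(a))=T(\iota(h)a)$.

\begin{defn}
We call $\iota$ a \emph{Cardy homomorphism} if it is a unital algebra
homomorphism, the elements $\iota(h)$ are central, and
\begin{equation}\label{eq:cardy}
  \sum e_i\,a\,e^i=\iota(\iota^*(a))\qquad(a\in\cA).
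\end{equation}
\end{defn}

A \emph{ribbon graph} is a finite graph in which some univalent vertices are
declared to be legs and the flags (half-edges) at every other vertex are
cyclically ordered. Isolated vertices are allowed; edges joining two legs are
not. An edge is \emph{internal} if it does not end in a leg. Replacing the
vertices other than legs by discs and the internal edges by bands gives an
oriented surface, on whose boundary the legs are marked points.

Suppose that each leg carries an element of $\cA$ and each other vertex $v$ an
element $h_v\in H$. Place the multilinear form $T(\iota(h_v)a_1\cdots a_d)$ at
$v$, with the arguments in the cyclic order of the flags, and contract along
each internal edge with $\sum e_i\otimes e^i$. The result is the \emph{value}
of the ribbon graph. It is multiplicative over connected components.

\begin{lem}\label{lem:surface}
If $\iota$ is a Cardy homomorphism, a connected ribbon graph of genus $g$ has
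the value
\[
  T_H\Bigl(\mathbf e^g\prod_v h_v\prod_F\iota^*(a_F)\Bigr).
\]
Here $F$ runs through the boundary circles, and $a_F$ is the product, in cyclic
order, of the elements carried by the legs on $F$.
\end{lem}

\begin{proof}
The map $\iota^*$ is $H$-linear and satisfies $\iota^*(aa')=\iota^*(a'a)$.
Moreover,
\begin{align}
  \sum\iota^*(e_iae^ia')&=\iota^*(a)\,\iota^*(a'),\label{eq:cut}\\
  \sum\iota^*(ae_i)\otimes\iota^*(e^ia')
  &=\sum\iota^*(aa')h_\alpha\otimes h^\alpha.\label{eq:join}
\end{align}
The first identity follows from~\eqref{eq:cardy}. The second holds because both
sides pair with $h\otimes h'$ to $T(\iota(hh')aa')$.

We induct on the number of internal edges. If there is none, the claim is the
definition of $\iota^*$. Otherwise cut one of them into two legs carrying $e_i$
and $e^i$, and apply the induction hypothesis to the components of the result.
If the two new legs lie on one boundary circle, restoring the band splits that
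circle and keeps the genus; this is~\eqref{eq:cut}. If they lie on different
circles, the band joins them, and we use~\eqref{eq:join}. When the circles
belong to different components, we conclude with
$\sum T_H(hh_\alpha)T_H(h^\alpha h')=T_H(hh')$. When they belong to the same
component, the genus grows by one and~\eqref{eq:join} produces the factor
$\mathbf e$.
\end{proof}

\section{Graph homology}\label{sec:graph}

\subsection{Diagrams and their thickenings}

\begin{defn}
A \emph{diagram} is a finite graph with four kinds of vertices:
\begin{itemize}
\item \emph{legs}, which are univalent;
\item \emph{inner vertices}, which are trivalent, with cyclically ordered
flags;
\item \emph{sources}, of any valence, with unordered flags;
\item \emph{Wilson loops}, of any valence, with cyclically ordered flags.
\end{itemize}
No edge may join two legs. The sources and Wilson loops are the \emph{marked
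vertices} and are numbered $1,\dots,m$. A \emph{chord} is an edge with both
ends at marked vertices, possibly the same one. A \emph{Jacobi diagram} is a
diagram with $m=0$, and it is \emph{closed} if it has no legs.
\end{defn}

Blowing up each Wilson loop to an oriented circle gives the usual pictures
of~\cite{BN}. The graph consisting of two legs and one edge has been left out
only because its class is a multiple of the symplectic form. \emph{Graph
homology} is the space spanned by Jacobi diagrams modulo the AS and IHX
relations.

\begin{defn}
A \emph{thickening} $\Sigma$ of a diagram consists of a set of inner vertices,
a cyclic order of the flags at each source, and a set $J$ of chords. We also
write $\Sigma$ for the ribbon graph, or the surface, obtained by reversing the
cyclic order at the chosen inner vertices and erasing the chords in $J$. If $i$
inner vertices are chosen, we put $\sgn\Sigma:=(-1)^{i+|J|}$. For a boundary
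circle $F$, let $l(F)$ be the number of legs on it.
\end{defn}

\subsection{The genus expansion}

For a connected Jacobi diagram $\Gamma$ with $k$ inner vertices and $l$ legs,
define
\[
  \Phi_g(\Gamma):=\sum_{\Sigma\text{ of genus }g}\sgn\Sigma\,
  \prod_Fp_{l(F)}\in\Z[p_0,p_1,\dots].
\]
By Euler's formula, each monomial has $2-2g+(k-l)/2$ factors. Their indices add
up to $l$.

\begin{prop}\label{prop:phi}
The map $\Phi_g$ extends linearly to connected graph homology classes. Its
values are annihilated by $\sum_{j\geq1}j\,p_{j-1}\,\partial/\partial p_j$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:surface} to the algebra of $N\times N$ matrices with
$H=\C$. It shows that $\sum_g\Phi_g(\Gamma)(N,\tr a,\tr a^2,\dots)$ is the
contraction of the tensors $\tr([a_1,a_2]a_3)$ along $\Gamma$, with the matrix
$a$ at every leg. This function respects AS and IHX, and does not change when a
scalar is added to $a$. No non-zero polynomial vanishes at
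$(N,\tr a,\tr a^2,\dots)$ for all $N$ and $a$, so both claims hold for
$\sum_g\Phi_g$. The summands are separated by their degrees.
\end{proof}

\section{Holomorphic symplectic manifolds}\label{sec:sympl}

\subsection{The tangent Lie algebra}

For a compact K\"ahler manifold $M$, let $\cD(M)$ be the derived category of
perfect complexes, in which we admit morphisms of every even degree. It is a
tensor category in which even shifts can be ignored. All functors are derived,
and cohomology has complex coefficients.

We use the following facts from~\cite{Kap,RobW}. The Atiyah class makes
$\fg_M:=\cT_M[-1]$ a Lie algebra in $\cD(M)$, and gives an action
$\At_E\colon\fg_M\to\mathcal End(E)$ on every object $E$. This action commutes
with all morphisms and is compatible with tensor products, duals and
pull-backs. The $l$-th symmetric power of $\fg_M^\vee$ is $\Omega^l_M[l]$, so
we view classes in $\HH^{l,*}(M)=\HH^*(M,\Omega_M^l)$ as polynomial functions
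of degree $l$ on $\fg_M$. We scale the Atiyah class so that
$\ch(E)=\tr\exp(\At_E)$.

A holomorphic symplectic form $\sigma_M$ is a quadratic function on $\fg_M$. It
defines an invariant non-degenerate symmetric form $b_M$ by
\[
  b_M(y,y)=-2\sigma_M(y).
\]

\subsection{The two series}\label{sec:series}

Let $S$ be a projective K3 or abelian surface, with a symplectic form $\sigma$
such that $\int_S\sigma\bs=1$. From now on $X$, $\epsilon$ and $W$ have the
following meaning:
\begin{center}
\begin{tabular}{l|l|c|l}
$S$ & $X$ & $\epsilon$ & $W$\\ \hline
K3 & $S^{[n]}$, $n\geq1$ & $1$ & $\HH^{0,*}(S)$\\
abelian & $S^{[[n]]}$, $n\geq2$ & $0$ & $\HH^{0,*}(S)\oplus\HH^{1,0}(S)$
\end{tabular}
\end{center}
Here $S^{[[n]]}$ is the fibre over $0$ of the summation map $S^{[n]}\to S$. We
put $\nu:=n-\epsilon$. Note that $\sqrt{\td_S}=1+\epsilon\sigma\bs$ and
$c_2(S)=24\epsilon\sigma\bs$.

Let $\cI$ be the universal ideal sheaf on $S\times X$ and
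$\pi\colon S\times X\to X$ the projection. We have $c_1(\cI)=0$,
$\int_S\ch_2(\cI)=-n$ and $\HH^1(X)=0$. The symplectic form induced by $\sigma$
and its conjugate are
\[
  \sigma_X=-\int_S\sigma\ch_2(\cI),\qquad t:=\bs_X=-\int_S\bs\ch_2(\cI).
\]
This is the normalisation of~\cite{NW}; in both series
$\int_X(\sigma_Xt)^{\dim X/2}=n!$ by~\cite[Corollary~1]{NW}.

Put $H:=\HH^*(S)$ and $T_H:=-\int_S$. The class $\mathbf e$ has top degree and
$T_H(\mathbf e)$ is the Euler number of $S$, so $\mathbf e=-c_2(S)$. The form
$\int_Shh'(\sigma+\nu\bs)$ is non-degenerate on $W$. We denote its copairing by
$\omega\in W\otimes W$. For a K3 surface,
\begin{equation}\label{eq:omega}
  \omega=1\otimes\bs+\bs\otimes1.
\end{equation}

Define a linear automorphism $\star$ of $H$ by
\[
  \star(\theta+\eta+\sigma\theta'):=\theta'+\eta-\sigma\theta
  \qquad(\theta,\theta'\in\HH^{0,*}(S),\ \eta\in\HH^{1,*}(S)),
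\]
and let it act on the first factor of $\HH^*(S\times X)=H\otimes\HH^*(X)$.

\begin{defn}
The classes $u_l\in H\otimes\HH^{l,*}(X)$ are given by
\[
  \sum_{l\geq0}\frac{u_l}{l!}=\star\bigl(\ch(\cI)\sqrt{\td_S}\bigr).
\]
The \emph{tautological classes} are
$\tau_l(h):=-\frac1l\int_Sh\,u_l\in\HH^{l,*}(X)$ for $h\in H$ and $l\geq1$.
\end{defn}

The part of $\ch(\cI)\sqrt{\td_S}$ in $H\otimes\HH^{0,*}(X)$ is
$1-\nu\sigma\bs-\sigma t$. Hence
\begin{equation}\label{eq:u0}
  u_0=-(t+\sigma+\nu\bs).
\end{equation}

Let $E\in\cD(S)$ have Mukai vector $\ch(E)\sqrt{\td_S}=r+c_1(E)+s\sigma\bs$. We
put
\[
  \tilde E:=\pi_*(\cI\otimes E)[1],\qquad h_E:=r\sigma+c_1(E)-s\bs\in\HH^2(S).
\]
In K-theory, $\tilde E=E^{[n]}-\chi(E)\cO_X$, where
$E^{[n]}=\pi_*(\cO/\cI\otimes E)$ is the usual tautological object. The
definition of $\star$ gives $\int_Sh_E\cdot\star h=\int_S\ch(E)\sqrt{\td_S}\,h$
for all $h\in H$. So Grothendieck--Riemann--Roch reads
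\begin{equation}\label{eq:grr}
  l!\,\ch_l(\tilde E)=-\int_Sh_E\,u_l\qquad(l\geq0).
\end{equation}

\subsection{The copairing of Serre duality}

In this subsection $Y$ is any smooth projective variety,
$\pi\colon S\times Y\to Y$ is the projection, and $\cG\in\cD(S\times Y)$. Let
$\rho_\cG$ be the component of the Atiyah class along $S$. It is a linear
function on $\fg_S$ with values in $\mathcal End(\cG)$, and it vanishes if
$\cG$ is pulled back from $Y$. Since $\sigma$ trivialises $\Omega_S^2$, the
equation
\[
  \rho_\cG^2=2\sigma Q_\cG
\]
defines a class $Q_\cG\in\Ext^2(\cG,\cG)$.

By relative Serre duality, the cup product followed by
$\theta\mapsto\int_S\sigma\theta$ is a perfect pairing between $\pi_*\cG$ and
$\pi_*\cG^\vee$. Let $z_\cG\in\Ext^2(\cG,\cG)$ be the image of its copairing
under the cup product
$\pi_*\cG\otimes\pi_*\cG^\vee\to\pi_*(\cG\otimes\cG^\vee)$.

\begin{prop}\label{prop:z}
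We have $z_\cG=Q_\cG+2\epsilon\bs$ and $\rho_\cG z_\cG=0$.
\end{prop}

\begin{proof}
Let $q_1,q_2\colon S\times S\times Y\to S\times Y$ be the projections, and let
$\Delta$ denote the diagonal of $S$ as well as its product with $Y$. Duality
for the first projection of $S\times S$ gives a morphism
$\delta\colon\cO_\Delta\to\cO_{S\times S}[2]$ whose direct image, followed by
integration against $\sigma$ over the second factor, is the identity of
$\cO_S$. Let $r_i\colon q_i^*\cG\to\Delta_*\cG$ be the restriction maps, and
consider
\[
  f\colon q_2^*\cG\xrightarrow{\ r_2\ }\Delta_*\cG=q_1^*\cG\otimes\cO_\Delta
  \xrightarrow{1\otimes\delta}q_1^*\cG[2].
\]
By the K\"unneth formula, $f$ is a section of $\pi_*\cG\otimes\pi_*\cG^\vee$.
To contract it with an element $a$ of $\pi_*\cG$, one applies $f$ to $q_2^*a$
and integrates over the second factor. As $r_2(q_2^*a)=r_1(q_1^*a)$, the choice
of $\delta$ shows that the result is $a$. Thus $f$ is the copairing, and
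$z_\cG=\Delta^*f$.

Let $z\in\Ext^2(\cO_\Delta,\cO_\Delta)$ be $\delta$ followed by restriction to
the diagonal. Then
\[
  \Delta_*(z_\cG)\circ r_2=r_1\circ f=(1_{q_1^*\cG}\otimes z)\circ r_2 .
\]
The adjunction between $q_2^*$ and $q_{2*}$ turns $r_2$ into the identity of
$\cG$. Hence $z_\cG=q_{2*}(1_{q_1^*\cG}\otimes z)$.

By the Hochschild--Kostant--Rosenberg theorem in the form
of~\cite[Corollary~4.2 and Proposition~4.4]{Cal}, every element of
$\Ext^2(\cO_\Delta,\cO_\Delta)$ is the contraction of the exponential of the
universal Atiyah class with an element of
$\HH^2(\cO_S)\oplus\HH^1(\cT_S)\oplus\HH^0(\Lambda^2\cT_S)$. The universal
Atiyah class is the class of the first infinitesimal neighbourhood of $\Delta$,
so it induces $\rho_\cG$ on $\cG$, up to the scaling constant. Therefore
\[
  z_\cG=\lambda\bs+\rho_\cG(\xi)+\mu Q_\cG
\]
with $\lambda,\mu\in\C$ and $\xi\in\HH^1(\cT_S)$ independent of $Y$ and $\cG$.

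Replacing $\cG$ by $\cG^\vee$ transposes $z_\cG$ and $Q_\cG$, but replaces
$\rho_\cG$ by minus its transpose. So $\rho_\cG(\xi)=0$. If $Y$ is a point,
$\int_S\sigma\tr z_\cG$ is the value of the pairing on its copairing, which is
$\chi(\cG)$. Riemann--Roch now gives
\[
  \lambda\rk\cG+\mu\int_S\ch_2(\cG)=2\epsilon\rk\cG+\int_S\ch_2(\cG).
\]
Taking for $\cG$ the trivial and an ample line bundle, we find
$\lambda=2\epsilon$ and $\mu=1$.

Finally, $z_\cG$ factors by definition through the counit
$\pi^*\pi_*\cG\to\cG$. Since $\rho$ is natural and vanishes on
$\pi^*\pi_*\cG$, we get $\rho_\cG z_\cG=0$.
\end{proof}

\subsection{The endomorphism algebra of the universal ideal sheaf}

Put $\cF:=\cI\otimes\cI^\vee$ and $\cA:=\pi_*\cF$. This is an algebra in
$\cD(X)$, and by Serre duality the form $T(a):=\int_S\sigma\tr(a)$ gives a
symmetric non-degenerate pairing on it. We identify $H$ with
$H\otimes\cO_X=\pi_*\cR$, where $\cR=\cO\oplus\Omega_S[1]\oplus\sigma\cO$ is
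the algebra of functions on $\fg_S$, pulled back to $S\times X$. Let
$\{\cdot\}\colon\cR\to\cO$ be the coefficient of $\sigma$.

Write $\rho=\rho_\cI$, $Q=Q_\cI$ and $Q'=Q+\epsilon\bs$. The formula for
$\star$ makes sense on $\cR$, and we obtain a section
\[
  U:=\star\bigl(e^\rho\sqrt{\td_S}\bigr)=Q'+\rho-\sigma
\]
of $\cR\otimes\cF$. Define $\iota\colon H\to\cA$ by $\iota(h):=-\{hU\}$. This
morphism preserves cohomological degrees, and its adjoint is
$\iota^*(a)=\tr(Ua)$.

\begin{prop}\label{prop:cardy}
The morphism $\iota$ is a Cardy homomorphism.
\end{prop}

That $\iota$ is multiplicative is an instance of M.~Kontsevich's version of the
Duflo isomorphism~\cite{CVdB}. We check it directly, in order to fix the signs.

\begin{proof}
\emph{Centrality.} The action $\rho_\cF$ is the commutator with $\rho$. By
naturality, its composition with the counit $\pi^*\cA\to\cF$ is zero. So
$\rho$, and with it $Q$ and $U$, commutes with all elements of $\cA$.

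\emph{Multiplicativity.} The map $\iota$ is unital and linear over
$\HH^{0,*}(S)$, and $\iota(\sigma)=-Q'$. Let $\eta,\eta'\in\HH^{1,*}(S)$. It
remains to show that
\begin{equation}\label{eq:mult}
  \iota(\eta)\iota(\eta')=-\{\eta\eta'\}Q',\qquad\iota(\eta)Q'=0,\qquad Q'^2=0.
\end{equation}
Note that $\epsilon\bs\eta=0$ on both kinds of surface. Write
$\eta=b_S(\xi,\cdot)$ and $\eta'=b_S(\xi',\cdot)$. A linear function $\lambda$
on $\fg_S$ satisfies $\sigma\lambda=0$, and differentiating this along $\xi$
gives $\{\eta\lambda\}=\lambda(\xi)$. Thus $\iota(\eta)=-\rho(\xi)$ and
$\{\eta\eta'\}=b_S(\xi,\xi')$. Polarising $\rho^2=2\sigma Q$ gives
\[
  \rho(\xi)\rho(\xi')+\rho(\xi')\rho(\xi)=-2b_S(\xi,\xi')Q.
\]
The two terms on the left agree by centrality, which proves the first equation
of~\eqref{eq:mult}. By Proposition~\ref{prop:z} we have
$\rho\cdot(Q+2\epsilon\bs)=0$. Evaluating at $\xi$ gives the second equation.
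Multiplying by $\rho$ instead gives $Q(Q+2\epsilon\bs)=0$, which is the third.

\emph{The Cardy condition.} Let $\sum f_j\otimes f^j$ be the copairing of the
trace form on $\cF$. As for matrices, $\sum f_jff^j=\tr(f)$ for $f\in\cF$. By
the definition of $z_\cF$, the copairing of $\cA$ maps to
$\sum z_\cF(f_j)\otimes f^j$ in $\cF\otimes\cF$. Expanding $[\rho,[\rho,f]]$
and using Proposition~\ref{prop:z}, we find
\[
  z_\cF(f)=Q'f+fQ'-\{\rho f\rho\}.
\]
Consequently
\begin{align*}
  \sum e_iae^i=\sum z_\cF(f_j)af^j
  &=Q'\tr(a)+\tr(Q'a)-\{\rho\tr(\rho a)\}\\
  &=-\{\tr(Ua)\,U\}=\iota(\iota^*(a)).\qedhere
\end{align*}
\end{proof}

The component of the Atiyah class of $\cI$ along $X$ is a homomorphism of Lie
algebras $\pi^*\fg_X\to\cF$. Let $\kappa\colon\fg_X\to\cA$ be the adjoint
homomorphism. We also regard it as an $\cA$-valued linear function on $\fg_X$.

\begin{prop}\label{prop:kappa}
We have $\iota^*(\kappa^l)=u_l$ and $T(\kappa(y)\kappa(y'))=b_X(y,y')$. The
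image under $\kappa\otimes\kappa$ of the copairing of $b_X$ is
\begin{equation}\label{eq:edge}
  \sum e_i\otimes e^i-(\iota\otimes\iota)(\omega).
\end{equation}
\end{prop}

\begin{proof}
As $\rho$ commutes with $\kappa$, we have $\ch(\cI)=\tr(e^\rho e^\kappa)$.
Hence $\sum u_l/l!=\tr(Ue^\kappa)$, which is the first claim. The second
follows from $T(\kappa^2)=2\int_S\sigma\ch_2(\cI)=-2\sigma_X$.

For $h,h'\in W$ we have $\int_Shh'=0$, so~\eqref{eq:u0} gives
\[
  T(\iota(h)\iota(h'))=-\int_Shh'u_0=\int_Shh'(\sigma+\nu\bs).
\]
Furthermore $T(\iota(h)\kappa)=0$. For $h\in\HH^{0,*}(S)$ this holds because
$\tr\kappa$ is a component of $c_1(\cI)=0$. For $h\in\HH^{1,0}(S)$ the class
lies in $\HH^{1,0}(X)=0$.

Thus $\kappa\oplus\iota\colon\fg_X\oplus W\to\cA$ is an isometry from an
orthogonal sum with a non-degenerate form, and so it is split injective. The
fibre of $\cA$ at an ideal sheaf $I$ is $\Ext^*(I,I)$. Since $\Ext^0$ and
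$\Ext^2$ are one-dimensional and $\chi(I,I)=2\epsilon-2n$, this fibre has total
dimension $2n+4-2\epsilon$. In both series that equals $\dim X+\dim W$. The
complementary summand therefore vanishes, and~\eqref{eq:edge} follows.
\end{proof}

\section{Rozansky--Witten classes and operations}\label{sec:rw}

\subsection{Definition}

Let $(M,\sigma_M)$ be a compact K\"ahler holomorphic symplectic manifold. A
diagram is \emph{labelled} if each source of valence $d$ carries a class
$x\in\HH^{d,*}(M)$ and each Wilson loop an object $E\in\cD(M)$.

\begin{defn}
Let $\Gamma$ be a labelled diagram with $l$ legs. At its inner vertices,
sources and Wilson loops, place respectively the multilinear forms
\[
  b_M([y_1,y_2],y_3),\qquad\partial_{y_1}\cdots\partial_{y_d}x,\qquad
  \tr\bigl(\At_E(y_1)\cdots\At_E(y_d)\bigr)
\]
on $\fg_M$. Contract along the internal edges with the copairing of $b_M$, and
insert the same variable $y$ at all legs. The resulting polynomial function of
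$y$ is the \emph{Rozansky--Witten class} $\RW_M(\Gamma)\in\HH^{l,*}(M)$. We
write $\RW_M(\Gamma;x_1,\dots,x_m)$ to display the labels.
\end{defn}

With these conventions the wheel $w_{2k}$ has the class $-(2k)!\ch_{2k}(M)$,
and the theta graph $\Theta$ has the class $48\bs$ on a K3 surface with
$\int\sigma\bs=1$. Both agree with~\cite{NW}.

\subsection{Reduction rules}\label{sec:rules}

The class $\RW_M(\Gamma)$ is multiplicative under disjoint unions and linear in
the label of each source. There are three further rules.

\smallskip
\emph{Products.} Let $x\in\HH^{d,*}(M)$ and $x'\in\HH^{d',*}(M)$. By the
Leibniz rule, a source labelled $xx'$ may be replaced by the sum over all ways
of giving $d$ of its flags to a source labelled $x$ and the others to a source
labelled $x'$. A source of valence zero just contributes its label as a factor.

\smallskip
\emph{Wilson loops.} Suppose that $d$-linear forms $F_d$ on $\fg_M$, for
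$d\geq1$, satisfy the STU relation
\[
  F_d(\dots,y,y',\dots)-F_d(\dots,y',y,\dots)=F_{d-1}(\dots,[y,y'],\dots).
\]
Then $F_d$ differs from its symmetrisation by a universal linear combination of
forms $F_{d-1}$ with one bracket inserted. By induction, $F_d$ is given by a
universal formula in the bracket and the functions $F_j(y,\dots,y)$ with
$1\leq j\leq d$. (This is the Poincar\'e--Birkhoff--Witt argument
of~\cite{BN}.) So a Wilson loop of valence $d\geq1$ labelled $E$ is a universal
linear combination of sources labelled $\ch_1(E),\dots,\ch_d(E)$ with trees
attached. One of valence zero contributes $\rk E$.

\smallskip
\emph{Integrals.} Let $\dim M=2q$, and let $B_q$ be the diagram with one source
and $q$ chords. Then $\RW_M(B_q;x)=L^qx$, where $L$ is the Laplacian of $b_M$.
As $\fg_M$ has categorical dimension $-2q$, we have
$L\sigma_M^j=2j(q+1-j)\sigma_M^{j-1}$. Hence a class $x$ of top degree
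satisfies
\begin{equation}\label{eq:int}
  2^q(q!)^2\,x=\sigma_M^q\,\RW_M(B_q;x).
\end{equation}

\subsection{Deformations}

The next statement extends the invariance of the Rozansky--Witten
numbers~\cite{RozW,Saw} to operations.

\begin{prop}\label{prop:def}
Let $M$ and $M'$ be deformation equivalent irreducible compact hyperk\"ahler
manifolds of dimension $2q$, with symplectic forms such that
$\int_M(\sigma_M\bs_M)^q=\int_{M'}(\sigma_{M'}\bs_{M'})^q$. Then there is an
isomorphism of bigraded rings $\phi\colon\HH^*(M)\to\HH^*(M')$ which respects
the integrals, the symplectic forms and their conjugates, and satisfies
\[
  \phi\bigl(\RW_M(\Gamma;x_1,\dots,x_m)\bigr)
  =\RW_{M'}(\Gamma;\phi x_1,\dots,\phi x_m)
\]
for every diagram whose marked vertices are sources.
\end{prop}

\begin{proof}
By a theorem of M.~Verbitsky (\cite[\S\S3,~5]{Ver}; see
also~\cite[\S5]{Mar}), $M$ and $M'$ are joined by a finite chain of twistor
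lines. So consider two complex structures $I$ and $gIg^{-1}$ of one
hyperk\"ahler metric, where $g$ is a unit quaternion.

The quaternion $g$ is a parallel isometry of the tangent bundle and fixes the
curvature tensor. It therefore acts on the algebra of differential forms and
commutes with harmonic projection. It carries the type decomposition and a
symplectic form of the first complex structure to those of the second. A
Rozansky--Witten class is obtained by contracting pointwise the harmonic
representatives of the labels, the curvature tensor (which represents the
Atiyah class) and the inverse of the symplectic form, and then projecting to
harmonic forms. Hence $g$ intertwines these classes.

Compose the resulting isomorphisms along the chain. The image of $\sigma_M$
differs from $\sigma_{M'}$ by a factor of modulus one. This factor is removed
by a unit quaternion commuting with the complex structure of $M'$.
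\end{proof}

\section{Calculation for the two series}\label{sec:calc}

\subsection{The main theorem}

We keep the notation of section~\ref{sec:series}. A diagram has
\emph{tautological labels} if each source $v$ has valence $d\geq1$ and carries
a class $\tau_d(h_v)$, and each Wilson loop $v$ carries an object $\tilde E_v$.
In the second case we put $h_v:=h_{E_v}$.

Let $\omega_{vv'}\in H^{\otimes m}$ be $\omega$ placed in the factors $v$ and
$v'$; for $v=v'$ its two factors are multiplied. For a thickening $\Sigma$ with
set of erased chords $J$, write
\[
  h_1^\Sigma\otimes\dots\otimes h_m^\Sigma:=
  \Bigl(\prod_{vv'\in J}\omega_{vv'}\Bigr)(h_1\otimes\dots\otimes h_m),
\]
where a sum of pure tensors is understood on the left.

\begin{thm}\label{thm:main}
Let $X$ be a Hilbert scheme of points on a K3 surface or a generalised Kummer
variety, as in section~\ref{sec:series}. For every diagram $\Gamma$ with
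tautological labels,
\[
  \RW_X(\Gamma)=\sum_\Sigma\sgn\Sigma\,\prod_{C}
  \Bigl(-\int_S(-c_2(S))^{g(C)}\prod_{v\in C}h_v^\Sigma
  \prod_{F\subset\partial C}u_{l(F)}\Bigr).
\]
Here $\Sigma$ runs through the thickenings of $\Gamma$, and $C$ through the
connected components of $\Sigma$. The genus of $C$ is $g(C)$, and $v$ and $F$
run through its marked vertices and boundary circles. Only thickenings whose
components have genus at most one contribute.
\end{thm}

\begin{proof}
We first show that all forms placed at the vertices are pulled back from $\cA$
along $\kappa$. Write $a_i=\kappa(y_i)$. By Proposition~\ref{prop:kappa}, the
form at an inner vertex is
\begin{equation}\label{eq:vertex}
  T([a_1,a_2]a_3)=T(a_1a_2a_3)-T(a_2a_1a_3).
\end{equation}
The same proposition gives $\tau_d(h)=\frac1dT(\iota(h)\kappa^d)$. So the form
at a source is the sum of $T(\iota(h_v)a_1\cdots a_d)$ over the $(d-1)!$ cyclic
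orders of the arguments. At a Wilson loop we have
\[
  \tr\bigl(\At_{\tilde E}(y_1)\cdots\At_{\tilde E}(y_d)\bigr)
  =T(\iota(h_E)a_1\cdots a_d).
\]
Indeed, both sides satisfy the STU relation, and by~\eqref{eq:grr} they agree
when all $y_i$ are equal. As shown in section~\ref{sec:rules}, this determines
them.

The contraction can thus be carried out in $\cA$, with $\kappa(y)$ at the legs
and the tensor~\eqref{eq:edge} on the internal edges. Expand according to the
two summands of~\eqref{eq:edge}. The form~\eqref{eq:vertex} vanishes as soon as
one argument is central, so the second summand contributes only on chords.
Since $\iota$ is a central homomorphism, choosing it on a set $J$ of chords
amounts to erasing these chords, replacing the $h_v$ by the $h_v^\Sigma$, and
multiplying by $(-1)^{|J|}$.

Expand also~\eqref{eq:vertex} and the sums at the sources. This writes
$\RW_X(\Gamma)$ as the sum over all thickenings of $\sgn\Sigma$ times the value
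of the ribbon graph $\Sigma$. By Proposition~\ref{prop:cardy},
Lemma~\ref{lem:surface} computes this value. Substituting $T_H=-\int_S$,
$\mathbf e=-c_2(S)$ and $\iota^*(\kappa^l)=u_l$ gives the formula. The last
assertion holds because $c_2(S)^2=0$.
\end{proof}

\begin{cor}\label{cor:jacobi}
For every connected Jacobi diagram $\Gamma$,
\[
  \RW_X(\Gamma)=\int_S\bigl(c_2(S)\,\Phi_1(\Gamma)-\Phi_0(\Gamma)\bigr)
  \Big|_{p_j=u_j}.
\]
\end{cor}

\subsection{Arbitrary labels}

The ring $\HH^*(S^{[n]})$ is generated by the K\"unneth components of
$\ch(\cI)$, for K3 and abelian surfaces alike~\cite[Theorem~3.19]{LQW}. So its
image in $\HH^*(X)$, which we denote by $R$, is generated by $t$ and the
tautological classes. In the K3 case, $R=\HH^*(X)$.

In the Kummer case, let $G_d\subset S$ be the group of $d$-torsion points. The
group $G_n$ acts on $X$ by translations, and $S^{[n]}=(S\times X)/G_n$. Hence
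\begin{equation}\label{eq:split}
  \HH^*(S^{[n]})=\HH^*(S)\otimes R,\qquad R=\HH^*(X)^{G_n}.
\end{equation}
The remaining classes are described as follows. Let $n=n_1+\dots+n_j$ with
$n_i\geq1$, and let $d=\gcd(n_1,\dots,n_j)$. The components of
$\{x\in S^j:\sum n_ix_i=0\}$ are the varieties
\[
  A_a=\Bigl\{x\in S^j:\sum\tfrac{n_i}dx_i=a\Bigr\},\qquad a\in G_d .
\]
They are translates of the abelian variety $A_0$, so their cohomology groups
are canonically identified. The pairs consisting of $x\in A_a$ and a subscheme
with cycle $\sum n_i[x_i]$ form a correspondence from $A_a$ to $X$. The images
of all these correspondences span $\HH^*(X)$; see~\cite{dCM}
and~\cite[Theorem~2.7]{Xu}.

A class of pure Hodge type on $A_0$ thus gives classes $y_a\in\HH^*(X)$ for
$a\in G_d$. We call $y=(y_a)$ a \emph{family of level $d$}. Translation by
$g\in G_n$ takes $y_a$ to $y_{a+(n/d)g}$. In particular, the sum
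$y_+:=\sum_ay_a$ lies in $R$.

\begin{thm}\label{thm:all}
\begin{enumerate}
\item Suppose that the labels of the sources of $\Gamma$ and the Chern
characters of the labels of its Wilson loops lie in $R$. (On a Hilbert scheme
this is no restriction.) Then the rules of section~\ref{sec:rules} write
$\RW_X(\Gamma)$ as a $\C[t]$-linear combination of classes computed by
Theorem~\ref{thm:main}. The integral of any class in $R$ is computed by the
same theorem.
\item Let $X$ be a Kummer variety and $\Gamma$ a diagram with $m$ sources and
no Wilson loops. Put
$\Lambda(x_0,\dots,x_m):=\int_Xx_0\RW_X(\Gamma;x_1,\dots,x_m)$. Let
$y^0,\dots,y^m$ be families of levels $d_0,\dots,d_m$ with least common
multiple $d$. Then
\[
  \Lambda(y^0_{a_0},\dots,y^m_{a_m})=d^{-4}\,\Lambda(y^0_+,\dots,y^m_+)
\]
if there is an $a\in G_d$ with $a_i=(d/d_i)a$ for all $i$. Otherwise the left
hand side is zero.
\end{enumerate}
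By Poincar\'e duality, this determines $\RW_X(\Gamma)$ for every labelled
diagram on both series.
\end{thm}

\begin{proof}
(1) Replace the Wilson loops by sources, write each label as a polynomial in
$t$ and tautological classes, and apply the product rule. For integrals,
use~\eqref{eq:int} and $\int_X(\sigma_Xt)^{\dim X/2}=n!$.

(2) For $e\mid n$ and $a\in G_e$, let $V_{e,a}\subset X$ be the set of
subschemes whose cycle is $e$ times an effective cycle with sum $a$. For fixed
$e$ these sets are closed and disjoint, and $G_n$ permutes them transitively.

By construction, $y^i_a$ is represented by a $\bar\partial$-closed current of
pure type with support in $V_{d_i,a}$. Dolbeault cohomology with compact
supports can be computed with currents or with smooth forms. So $y^i_a$ is also
represented by a smooth $\bar\partial$-closed form supported in an arbitrarily
small neighbourhood of $V_{d_i,a}$. After averaging, we may assume that $G_n$
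permutes these forms and fixes a Dolbeault representative of the Atiyah class.

The integrand of $\Lambda(y^0_+,\dots,y^m_+)$ is formed pointwise from these
data. It is therefore $G_n$-invariant and supported near
\[
  \bigcap_i\bigcup_{a\in G_{d_i}}V_{d_i,a}=\bigsqcup_{a\in G_d}V_{d,a}.
\]
Each of the $d^4$ pieces makes the same contribution to the integral. Near
$V_{d,a}$, the only non-zero summand of the form $y^i_+$ is
$y^i_{(d/d_i)a}$. Finally, the numbers $d/d_i$ have no common divisor, so the
points $(d/d_i)a$ determine $a$. This proves the formula.
\end{proof}

\begin{cor}
On every hyperk\"ahler manifold deformation equivalent to $X$, the class of a
labelled diagram without Wilson loops vanishes if the number of inner vertices
is odd. This applies to all Jacobi diagrams with an odd number of legs.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:def} and Theorem~\ref{thm:all}, we may work on $X$
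with tautological labels. Reversing all cyclic orders of a thickening replaces
the surface by its mirror image and changes the sign. So the terms in
Theorem~\ref{thm:main} cancel in pairs.
\end{proof}

\subsection{Linearity and the kernel}

\begin{thm}\label{thm:linear}
\begin{enumerate}
\item Let $S$ be a K3 surface and $\Gamma$ a connected diagram without legs.
Label its sources by classes $\tau_d(h_v)$ and its Wilson loops by objects
$E_v^{[n]}$, with $h_v$ and $E_v$ independent of $n$. Then there are
polynomials $a,c\in\C[t]$ such that for all $n\geq1$
\[
  \RW_{S^{[n]}}(\Gamma)=a(t)\,n+c(t).
\]
\item Let $\Gamma$ be any connected closed Jacobi diagram with $2k$ vertices.
Write $\Phi_0(\Gamma)=\varphi_0p_0^{k+2}$ and $\Phi_1(\Gamma)=\varphi_1p_0^k$,
and put
\[
  a_\Gamma:=(-1)^{k+1}(k+1)(k+2)\varphi_0,\qquad
  c_\Gamma:=(-1)^k24\varphi_1-a_\Gamma .
\]
Then $\RW_X(\Gamma)=(a_\Gamma n+c_\Gamma)t^k$ on the Hilbert schemes, and
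$\RW_X(\Gamma)=a_\Gamma n\,t^k$ on the Kummer varieties.
\end{enumerate}
\end{thm}

\begin{proof}
(1) An isolated Wilson loop has the class $n\rk E$. In all other cases we may
replace $E_v^{[n]}$ by $\tilde E_v$, since their Chern characters agree in
positive degrees, and apply Theorem~\ref{thm:main}. The integer $n$ enters only
through~\eqref{eq:u0}. As $\bs^2=0$, every power of $u_0$ has degree at most
one in $n$, and becomes independent of $n$ when multiplied by $\bs$.

A thickening with $j$ erased chords has at most $j+1$ components.
By~\eqref{eq:omega}, each of its terms distributes $j$ factors $\bs$ among
these components. The term vanishes if some component receives two of them.
Otherwise at most one component receives none, and only this one depends
on~$n$.

(2) By~\eqref{eq:u0},
\[
  \int_Su_0^{k+2}=(-1)^k(k+1)(k+2)\nu t^k,\qquad
  \int_Sc_2(S)u_0^k=(-1)^k24\epsilon t^k .
\]
Now apply Corollary~\ref{cor:jacobi}.
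\end{proof}

\begin{rmk}
Part (1) is false for the Kummer varieties. There $\omega_{vv}=-2\sigma/n$. For
the structure sheaf $E$ of a point we have $h_E=-\bs$, and a Wilson loop with
one chord has the class $2(1-1/n)t$.
\end{rmk}

\begin{thm}\label{thm:kernel}
Let $\gamma$ be a linear combination of connected Jacobi diagrams with $k$
inner vertices and $l\geq1$ legs, and let $n\geq k+l$. On the Kummer variety,
$\RW_X(\gamma)=0$ if and only if $\Phi_0(\gamma)=0$. On the Hilbert scheme,
$\RW_X(\gamma)=0$ if and only if $\Phi_0(\gamma)=\Phi_1(\gamma)=0$.
\end{thm}

\begin{proof}
The conditions are sufficient by Corollary~\ref{cor:jacobi}. For the converse,
choose a basis of $H$ that consists of classes of pure Hodge type and contains
$1$, $\sigma$, $\bs$ and $\sigma\bs$. The generators of $\HH^*(S^{[n]})$ are
the classes $\int_Sh\ch_{i+1}(\cI)$, of degree $2i-2+\deg h$, where $h$ lies in
this basis, $i\geq1$, and $(i,h)\neq(1,1)$.

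By G\"ottsche's formula~\cite{Got}, the Betti numbers of $S^{[n]}$ count the
graded-commutative monomials in such pairs $(i,h)$ for which the sum of the $i$
is at most $n$. Since $2i-2+\deg h\geq i$, this condition is automatic in
degrees $\leq n$. So the generators satisfy no relations in these degrees. In
the Kummer case, $R$ is by~\eqref{eq:split} the quotient of $\HH^*(S^{[n]})$ by
the generators of degree one. In both cases, therefore, $R$ agrees in degrees
$\leq n$ with the free graded-commutative algebra on the generators of degree
at least two. The class $\RW_X(\gamma)$ has degree $k+l\leq n$, so we may
compute it in this free algebra.

Let $u_j'$ and $u_j''$ be the coefficients of $1$ and of $\sigma\bs$ in $u_j$.
By the definition of $\star$,
\[
  u_j'=j!\int_S\bs\ch_{j+2}(\cI),\qquad u_j''=-j!\int_S\sigma\ch_j(\cI).
\]
Up to non-zero factors, the $u_j'$ with $j\geq0$ and the $u_j''$ with $j\geq2$
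are thus distinct free generators. They occur in no other coefficient of
any~$u_i$.

Suppose that $\RW_X(\gamma)=0$. Differentiating the formula of
Corollary~\ref{cor:jacobi} with respect to $u_j''$ gives
\[
  \frac{\partial\Phi_0(\gamma)}{\partial p_j}(u_0',u_1',\dots)=0\qquad(j\geq2).
\]
Hence $\Phi_0(\gamma)$ is a multiple of a single monomial $p_0^ip_1^l$. As
$l\geq1$, Proposition~\ref{prop:phi} forces $\Phi_0(\gamma)=0$. What remains of
the formula is $24\epsilon\,\Phi_1(\gamma)(u_0',u_1',\dots)=0$. For a K3
surface this gives $\Phi_1(\gamma)=0$.
\end{proof}

\subsection{Examples and link invariants}

\begin{exmp}
Let $\langle w_{2k}\rangle$ be the sum over all ways of joining the legs of
$w_{2k}$ in pairs. Theorem~\ref{thm:linear} gives:
\begin{center}
\begin{tabular}{c|r|r|r|r}
$\Gamma$ & $\varphi_0$ & $\varphi_1$ & $a_\Gamma$ & $c_\Gamma$\\ \hline
$\langle w_2\rangle=\Theta$ & $2$ & $-2$ & $12$ & $36$\\
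$\langle w_4\rangle$ & $10$ & $-10$ & $-120$ & $-120$\\
$\langle w_6\rangle$ & $70$ & $-70$ & $1400$ & $280$
\end{tabular}
\end{center}
This reproduces the values of $\beta$ that were obtained in~\cite{NW} from
Chern numbers, where they are listed for $-\langle w_{2k}\rangle$.
\end{exmp}

\begin{exmp}
Join $j$ copies of $w_2$ to a chain with two legs. Its
$\mathfrak{gl}_N$-weight is $\Phi_0=2^jp_0^{j-1}(p_0p_2-p_1^2)$. On both series
its class is therefore
\[
  2^j\int_Su_0^{j-1}(u_1^2-u_0u_2)\in\HH^{2j}(X,\Omega_X^2).
\]
\end{exmp}

\begin{exmp}
Let $S$ be a K3 surface, and let $D$ consist of $k\geq1$ chords on one Wilson
loop. Put $\chi_D=1$ if no two chords cross, and $\chi_D=0$ otherwise. Since
$h_Ec_2(S)=0$ and $\bs^2=0$, only planar thickenings with at most one erased
chord contribute. If $E$ has Mukai vector $r+c_1(E)+s\sigma\bs$, we get
\[
  \RW_{S^{[n]}}(D;E^{[n]})=(-t)^k\Bigl((k+1)\bigl(r(n-1)-s\bigr)\chi_D
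  +2r\sum_{\text{chords }c}\chi_{D\setminus c}\Bigr).
\]
\end{exmp}

We end with links. Let $L=L_1\cup\dots\cup L_m$ be a framed oriented link with
linking matrix $(\lk_{ij})$, the framings being on the diagonal. Its Kontsevich
integral $Z(L)$, normalised to be functorial on framed tangles, is a series of
chord diagrams on $m$ Wilson loops. The \emph{Rozansky--Witten invariant of
$L$} is $\RW_X(Z(L))$~\cite{Saw,RobW}. We use these standard properties of $Z$
(see~\cite{LM1,LM2}).
\begin{enumerate}
\item[(a)] It is group-like for the coproduct that distributes the chords of a
diagram over two copies of the Wilson loops.
\item[(b)] Substituting commuting variables $x_{ij}=x_{ji}$ for the chords
between $i$ and $j$ turns $Z(L)$ into $\exp(\frac12\sum_{i,j}\lk_{ij}x_{ij})$.
\item[(c)] Discarding the diagrams with a chord between two complementary
sublinks leaves the product of the integrals of these sublinks.
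\item[(d)] Give the weight $\hbar^kN^f$ to a diagram with $k$ chords whose
surface has $f$ boundary circles, and put $x=N\hbar$. Then $Z(L)$ becomes the
framed HOMFLY polynomial $P_L(x,\hbar)$. It satisfies
$P_{L_+}-P_{L_-}=2\sinh(\hbar/2)P_{L_0}$, a positive curl multiplies it by
$e^{x/2}$, and the unknot has the value $\sinh(x/2)/\sinh(\hbar/2)$.
\end{enumerate}
Keeping $x$ fixed, define
\[
  \psi_{\{i\}}(x):=\lim_{\hbar\to0}\hbar P_{L_i},\qquad
  \psi_{\{i,j\}}(x):=\lim_{\hbar\to0}
  \bigl(P_{L_i\cup L_j}-P_{L_i}P_{L_j}\bigr).
\]

\begin{thm}\label{thm:links}
Let $E_1,\dots,E_m\in\cD(S)$, and write
\[
  h_1'\otimes\dots\otimes h_m':=
  \exp\Bigl(-\frac12\sum_{i,j}\lk_{ij}\omega_{ij}\Bigr)
  (h_{E_1}\otimes\dots\otimes h_{E_m}).
\]
Then on both series
\[
  \RW_X(Z(L);\tilde E_1,\dots,\tilde E_m)=\sum_{\mathfrak P}
  \prod_{I\in\mathfrak P}\Bigl(-\int_S\psi_I(u_0)\prod_{i\in I}h_i'\Bigr),
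\]
where $\mathfrak P$ runs through the partitions of $\{1,\dots,m\}$ into subsets
with one or two elements. For a K3 surface and
$h_{E_i}=r_i\sigma+c_1(E_i)-s_i\bs$, the factors for $I=\{i\}$ and $I=\{i,j\}$
are
\[
  \bigl(r_i(n-1)-s_i\bigr)\frac{d\psi_I}{dx}(-t)
  +r_i\psi_I(-t)\sum_j\lk_{ij}
  \qquad\text{and}\qquad
  -\psi_I(-t)\int_Sh_{E_i}h_{E_j}.
\]
\end{thm}

\begin{proof}
A thickening of a chord diagram is just a set of erased chords. The value of a
chord diagram as a ribbon graph is a weight of the metric Lie algebra $\cA$, so
it respects the four-term relation. By (a) and (b), applied with
$x_{ij}=-\omega_{ij}$, the sum over the erased chords in
Theorem~\ref{thm:main} therefore has only one effect on $Z(L)$: it replaces the
$h_{E_i}$ by the $h_i'$. We are left with the values of the diagrams of $Z(L)$
themselves.

Sort these diagrams by the partition $\mathfrak P$ of $\{1,\dots,m\}$ given by
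their connected components. By (c), the part belonging to $\mathfrak P$ is the
product over $I\in\mathfrak P$ of the connected parts of
$Z(\bigcup_{i\in I}L_i)$. A connected diagram on the loops $I$, of genus $g$
and with $f$ boundary circles, has the value
\[
  -\int_S(-c_2(S))^g\,u_0^f\prod_{i\in I}h_i'.
\]
All $h_i'$ have degree at least two, so this vanishes unless $g=0$ and
$|I|\leq2$. In (d), the same diagram has the weight $\hbar^{2g-2+|I|}x^f$.
Hence the limits defining $\psi_I$ exist, and $\psi_I(x)$ is the sum of the
terms $x^f$ over the connected diagrams of genus zero, with their coefficients
in the Kontsevich integral. This proves the first formula.

For a K3 surface, \eqref{eq:omega} gives $h_i'=h_{E_i}(1-\bs\sum_j\lk_{ij})$.
The explicit factors now follow from~\eqref{eq:u0}.
\end{proof}

\end{document}
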